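\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\semif}{\mathrm{sf}}
\newcommand{\IP}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The Hitchin and semiflat metrics in the parabolic setting]
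{A Direct Comparison of the Hitchin and Semiflat Metrics for Parabolic
$\SL(2,\C)$-Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fredrickson, Mazzeo, Swoboda and Weiss showed that along a generic ray of strongly or
weakly parabolic $\SL(2,\C)$-Higgs bundles, the $L^2$ metric approaches the semiflat metric
exponentially fast. We give a short proof which uses no model solutions, no gluing of
harmonic metrics and no estimate for a Green operator. It rests on a scalar maximum
principle, Stokes' theorem on the spectral curve, and an orthogonal projection.

The argument also gives the rate. The relative error is $O(e^{-4Lt})$, where $L$ is the
length of the shortest saddle connection of $\det\varphi$. For the four-punctured sphere
this recovers the ALG property, with the exponent conjectured by Gaiotto, Moore and Neitzke.
\end{abstract}

\maketitle

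\section{Introduction}

Away from its singular fibers, a Hitchin moduli space carries two hyperk\"ahler metrics: the
$L^2$ metric $g_{L^2}$, whose definition requires solving Hitchin's equations, and the
semiflat metric $g_{\semif}$, which is read off from the spectral curve. Gaiotto, Moore and
Neitzke \cite{GMN} conjectured that the two differ by an exponentially small amount along a
ray $(\cE,t\varphi)$, at a rate set by the flat metric $|\det\varphi|$. For parabolic
$\SL(2,\C)$-Higgs bundles, exponential decay at some rate is the main theorem of
Fredrickson, Mazzeo, Swoboda and Weiss \cite[Theorems 7.1 and 7.2]{FMSW}, who also obtained
the predicted rate for the four-punctured sphere. Our aim is to give an elementary proof of
their theorem, in the stronger form
\[
|g_{L^2,t}-g_{\semif,t}|\le c\,e^{-4Lt}\,g_{\semif,t}.
\]

The existing proofs start by constructing a good approximation to the harmonic metric
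$h_t$. Mazzeo, Swoboda, Weiss and Witt \cite{MSWW14,MSWW19} did this by gluing Painlev\'e
solutions into a limiting metric $h_\infty$ and inverting the linearized equation. Dumas and
Neitzke \cite{DN} found the cancellation responsible for exponential decay on the Hitchin
section, and Fredrickson \cite{Fr} extended it to generic rays. The paper \cite{FMSW} carries
this program over to fields with poles, using the theory of conic operators. Mochizuki
\cite{Mo23} found a second route, in every rank but without poles. It combines his
convergence theorem with Szab\'o \cite{MS}, proved by patching solutions of local Dirichlet
problems, with explicit local harmonic forms and a uniform estimate for the Green operator.
In rank two he reached every exponent below $2L$, and every exponent below $4L$ up to an
auxiliary term whose size was left open \cite{Mo24}. Most recently, for certain
four-dimensional moduli spaces, Cao \cite{Cao1} used glued metrics to bound $g_{L^2}$ from
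above by test representatives, and deduced the lower bound from the symplectic form.

We work with the exact solution $h_t$ throughout, and need just two estimates for it, both
away from the zeros and poles of $\det\varphi$. The first says that the eigenlines of
$\varphi$ are almost orthogonal. This is a form of Simpson's main estimate \cite{Si90,Mo16},
and we prove it by the familiar comparison with a Bessel function, cf.\ \cite{DN}. The second
says that the Chern connections of $h_t$ and $h_\infty$ are close. The diagonal part of their
difference is a holomorphic one-form on the spectral curve, as Mochizuki observed \cite{Mo24};
Cao \cite{Cao2} uses this to show that it vanishes in a local model of genus zero. Our main
observation is that the real part of this form is exact up to an error which is quadratic in
the first estimate. The form is therefore small, and this replaces the whole gluing
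construction. We then write down a closed representative of each tangent vector and a
coclosed form very near to it, and the hypercircle argument of Prager and Synge \cite{PS}
gives the norm. Near the singular points these representatives are Mochizuki's local harmonic
forms \cite{Mo23}, built with the vector field of \cite{DN}, and our use of the symplectic
form is related to that in \cite{Cao1}.

In \S\ref{sec:background} we fix notation and state Simpson's existence theorem, which is the
only result about Hitchin's equations that the proof takes for granted. The limiting and
semiflat metrics are described in \S\ref{sec:limit}, and the two estimates for $h_t$ occupy
\S\ref{sec:decouple}. The main theorem is stated and proved in \S\ref{sec:geometry}, and
\S\ref{sec:four} applies it to the four-punctured sphere.

\section{Background}\label{sec:background}

\subsection{Parabolic Higgs bundles}
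Let $C$ be a compact connected Riemann surface and $D=D_s\sqcup D_w$ a finite, possibly empty,
subset with $2\,\mathrm{genus}(C)-2+|D|>0$. Fix a smooth rank two bundle $E$, a holomorphic
structure on $\det E$, and at each $p\in D$ a line in $E_p$ (the flag) and weights
$0<\alpha_1<\alpha_2<1$ with sum $1$. A parabolic Higgs bundle $(\cE,\varphi)$ consists of a
holomorphic structure $\delbar$ on $E$ with this determinant and a tracefree meromorphic Higgs
field with at most simple poles on $D$, whose residues preserve the flags. The residue is
nilpotent on $D_s$ and has prescribed nonzero eigenvalues on $D_w$. The strongly parabolic
case is $D_w=\emptyset$.

The regular locus $\cM'$ of the moduli space is the set where $q=-\det\varphi$ has simple
zeros and has a pole at every point of $D$. We fix $(\cE,\varphi)\in\cM'$, denote the zero
set of $q$ by $Z$, and put
\[
R=Z\cup D_s,\qquad P=Z\cup D,\qquad C^\times=C\setminus P .
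\]
Near $p\in P$, $z$ always denotes a holomorphic coordinate centered at $p$, and $q=f\,dz^2$.

\subsection{Spectral data}\label{sec:spectral}
The spectral curve $\pi:\Sigma\to C$ is the double cover on which $q=\lambda^2$ for a
meromorphic one-form $\lambda$. It is branched over $R$. Since
$|R|=4\,\mathrm{genus}(C)-4+2|D|>0$, it is connected, and $(\cE,\varphi)$ is stable. Set
\[
S=\varphi/\lambda,\qquad\text{so that}\quad S^2=1,\quad \tr S=0,\quad\delbar S=0 .
\]
Like $\lambda$, $S$ is odd under the involution of $\Sigma$. Thus for any odd function or form
$y$ on $\Sigma$, the product $yS$ is defined on $C^\times$. Two facts follow by counting orders
of vanishing.
\begin{itemize}
\item[(a)] A quadratic differential which is holomorphic off $D$ and has at most simple poles,
when divided by $\lambda$, is an odd holomorphic one-form on $\Sigma$.
\item[(b)] If $y$ is an odd holomorphic function near $\pi^{-1}(p)$, then $y/\lambda$ is a
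holomorphic vector field near $p$, vanishing at $p$ if $p\in D$. Hence
$yS=\iota_{y/\lambda}\varphi$ is holomorphic at $p$ and preserves the flag. It is nilpotent at
$p$ if $y$ vanishes on $\pi^{-1}(p)$.
\end{itemize}

The metric $|q|$ is flat, with cone points at $R$ and a cylindrical end at each point of $D_w$.
Let $L$ be the length of its shortest saddle connection, i.e., geodesic segment with both
endpoints, possibly equal, in $R$. Let $r$ be the distance to $R$. The open balls $U_p$ of
radius $L/2$ about the points $p\in R$ are disjoint embedded cones. For $p\in D_w$, let $U_p$ be
a small disk about $p$. We take all the $U_p$ disjoint and call their union $U$.

Let $\cH$ be the space of odd harmonic one-forms on $\Sigma$. For $\omega\in\cH$ we write
\begin{equation}\label{eq:ab}
\omega=\tau+\xi,\qquad \tau=da,\quad \xi=d\bar b\quad\text{on }\pi^{-1}(U),
\end{equation}
where $\tau$ is holomorphic, $\xi$ is antiholomorphic, and $a,b$ are odd holomorphic functions
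vanishing on $\pi^{-1}(P)$.

\subsection{Harmonic metrics}
Near $p\in D$, take a holomorphic frame $e_1,e_2$ in which $e_2(p)$ spans the flag, and set
$k=\diag(|z|^{2\alpha_1},|z|^{2\alpha_2})$. Near $p\in Z$ we use the same notation, in any
holomorphic frame, with $\alpha_1=\alpha_2=0$. Every global metric on $E$ below induces one
fixed Hermitian--Einstein metric on the parabolic line bundle $\det E$.

\begin{thm}[Simpson \cite{Si88,Si90}]\label{thm:simpson}
For each $t>0$ there is a unique metric $h_t$ on $E|_{C\setminus D}$ which is mutually bounded
with $k$ near each $p\in D$ and solves
\begin{equation}\label{eq:hitchin}
F_{h_t}^\perp+[\theta,\theta^*]=0,\qquad\theta=t\varphi ,
\end{equation}
where $F^\perp$ is the tracefree part of the Chern curvature. The tracefree part $\Gamma$ of
$\del_{h_t}-\del_k$ is square integrable near $p$.
\end{thm}

The last assertion is part of \cite[Theorem 1]{Si88}, and it also follows from the first.
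Indeed, $[\varphi,\varphi^{*_k}]=O(|z|^{\epsilon-2})$ for some $\epsilon>0$, so
\cite[Lemma 3.1]{Si88} shows that $m=k^{-1}h_t$ satisfies
$\Delta\tr m\ge c_1|\del_k m|^2-c_2|z|^{\epsilon-2}$ with $c_1>0$. Then
$\tr m+c_2\epsilon^{-2}|z|^\epsilon$ is bounded and subharmonic on a punctured disk, so its
Laplacian is integrable near $p$.

We use Theorem \ref{thm:simpson} only qualitatively, for one value of $t$ at a time. From now
on $h=h_t$, and adjoints and norms refer to $h$. The form of $k$ shows that a smooth
endomorphism preserving the flag is bounded. It also shows that a matrix of one-forms is in
$L^2$ near $p\in D$ if its lower left entry is $O(|z|^{-1})$ and its other entries are bounded.

\subsection{Hyperk\"ahler metric}\label{sec:L2}
On $\mathfrak{sl}(E)$-valued forms over $C^\times$, put $\DD''=\delbar+\ad\theta$ and
$\DD'=\del_h+\ad\theta^*$. For one-forms define
\[
Jw=(w^{0,1})^*-(w^{1,0})^*,\qquad \Omega(w,w')=\int_C\tr(w\wedge w'),\qquad
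\IP{w,w'}=-i\,\Omega(w,Jw').
\]
The last of these is the $L^2$ product, $J$ preserves norms, and $J^2=-1$. For a section
$\zeta$ of $\mathfrak{sl}(E)$,
\begin{equation}\label{eq:J}
J\DD''\zeta=\DD'\zeta^*,\qquad J\DD'\zeta=-\DD''\zeta^* .
\end{equation}
The same formulas define $J$ and the norm on $\cH$, with conjugation in place of $*$.

Let $\cG$ be the $L^2$ closure of $\{\DD''\zeta:\zeta\in C_c^\infty(C^\times,\mathfrak{sl}(E))\}$.
If $w\in L^2$ and $\DD''w=0$ on $C^\times$, then Stokes' theorem gives
\begin{equation}\label{eq:closed}
\Omega(\cG,w)=0,\qquad\text{and therefore}\qquad Jw\in\cG^\perp .
\end{equation}

\begin{lem}\label{lem:cutoff}
Let $\zeta$ be smooth on $C^\times$ with $\DD''\zeta\in L^2$. Suppose that near each point of
$P$, $|\zeta|\le c+|z|F$ for a constant $c$ and a function $F\in L^2$. Then $\DD''\zeta\in\cG$.
\end{lem}
\begin{proof}
Let $\chi_n$ be a fixed cutoff function of $n^{-1}\log(1/|z|)$, equal to $0$ for
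$|z|\le e^{-2n}$ and to $1$ for $|z|\ge e^{-n}$. Then $|d\chi_n|=O(1/(n|z|))$ and
$\|d\chi_n\|^2=O(1/n)$. Thus $\|\zeta\,d\chi_n\|\to0$, and $\DD''(\chi_n\zeta)\to\DD''\zeta$.
\end{proof}

A tangent vector $v$ to $\cM'$ is the velocity $(\dot\eta,\dot\varphi)$ of a smooth path
$(\delbar_s,\varphi_s)$. The residue of $\dot\varphi$ is strictly lower triangular, so
$\dot\eta+t\dot\varphi\in L^2$. A path of flag-preserving gauge transformations alters this
form by a term $\DD''\gamma$, which lies in $\cG$ by Lemma \ref{lem:cutoff}. The $L^2$ metric
at scale $t$ is
\begin{equation}\label{eq:L2}
\|v\|^2_{L^2,t}=2\|H\|^2,\qquad
H=\text{the orthogonal projection of $\dot\eta+t\dot\varphi$ to $\cG^\perp$}.
\end{equation}
This is the usual metric \cite{Ko,Na}. In \cite[\S7.2]{FMSW} it is computed by subtracting
$\DD''\dot\nu\in L^2$, with $\dot\nu$ bounded, so that the result is in Coulomb gauge, which
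means in $\cG^\perp$. By Lemma \ref{lem:cutoff}, that result is $H$.

\section{Limiting configurations and the semiflat metric}\label{sec:limit}

\subsection{Normal forms}
Write $\sigma_3=\diag(1,-1)$. The limiting metric of \cite[\S3.1]{FMSW} can be characterized
as follows.

\begin{prop}\label{prop:limit}
There is a unique metric $h_\infty$ on $E|_{C^\times}$ for which the eigenlines of $\varphi$ are
orthogonal, $F^\perp_{h_\infty}=0$, and each $p\in P$ has a holomorphic frame, compatible with
the flag, in which
\begin{equation}\label{eq:normal}
\begin{aligned}
\varphi&=\begin{pmatrix}0&1\\ f&0\end{pmatrix}dz,&
h_\infty&\propto\diag(|f|^{1/2},|f|^{-1/2})&&\text{if }p\in R,\\
\varphi&=\pm\lambda\,\sigma_3,& h_\infty&\propto k&&\text{if }p\in D_w.
\end{aligned}
\end{equation}
The metric and these frames may be taken to vary smoothly with $(\delbar,\varphi)$.
\end{prop}
\begin{proof}
First put $\varphi$ in the stated form. At $Z$, take a cyclic vector $e_2$ and
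$e_1=\varphi(\del_z)e_2$. At $D_s$, take $e_1$ transverse to the flag and
$e_2=f^{-1}\varphi(\del_z)e_1$. At $D_w$, take an eigenframe. The metrics in \eqref{eq:normal}
are flat and make the eigenlines orthogonal. Any two metrics with orthogonal eigenlines and
equal determinants differ by $e^{uS}$, with $u$ odd and real, so these local metrics extend to
a global metric $h'$ with orthogonal eigenlines. Its tracefree curvature is $\kappa S$, where
the two-form $\kappa$ is odd and vanishes near $\pi^{-1}(P)$. In particular
$\int_\Sigma\kappa=0$, so $\delbar\del u=-\kappa$ has an odd real solution on $\Sigma$. Set
$h_\infty=h'e^{uS}$. Near $\pi^{-1}(P)$ we have $u=y+\bar y$ with $y$ odd and holomorphic, and
by (b), applying $e^{-yS}$ to the frame restores \eqref{eq:normal}. Each of these steps is
smooth in parameters.

Two frames of this kind differ by a holomorphic automorphism commuting with $\varphi$. Hence
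two such metrics differ by $e^{uS}$ with $u$ odd, harmonic and bounded, and so $u=0$.
\end{proof}

We use these frames from now on. Note that $h_\infty$ is unchanged if $\varphi$ is multiplied
by a nonzero constant.

\subsection{The semiflat metric}
Let $(\delbar_s,\varphi_s)$ be a path with velocity $v$. After a gauge transformation we may
assume that the frames in \eqref{eq:normal} are independent of $s$, so that $\dot\eta=0$ near
$P$. On compact subsets of $C^\times$, and for small $s$, choose gauge transformations $g_s$
with $g_0=1$, $g_s^{-1}\varphi_sg_s=\lambda_sS$ and $g_s^*h_{\infty,s}=h_\infty$. We may take
$g_s=(f_s/f)^{-\sigma_3/4}$ near $R$ and $g_s=1$ near $D_w$, since local choices differ by
factors $e^{iuS}$ with $u$ odd and real, and can be patched. Differentiation gives
\begin{equation}\label{eq:variation}
\dot\eta+t\dot\varphi=(t\dot\lambda+\xi_0)S-\DD''\dot g .
\end{equation}
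Here $\dot\lambda=\dot q/2\lambda$ is holomorphic by (a), and $\xi_0$ is an odd $(0,1)$-form
which vanishes near $\pi^{-1}(P)$.

The Chern connection of the eigenline bundle of $\lambda$ varies by the closed form
$\xi_0-\bar\xi_0$. Its class in $H^1(\Sigma,i\mathbb R)$ is the variation of the holonomy, and
vanishes exactly when $v$ is horizontal for the Gauss--Manin connection. Let $\xi$ be the
antiholomorphic form in the Dolbeault class of $\xi_0$. The semiflat metric at scale $t$, as
defined in \cite[\S7.3]{FMSW}, makes horizontal and vertical vectors orthogonal and is given by
\begin{equation}\label{eq:sf}
\|v\|^2_{\semif,t}=2t^2\|\dot\lambda\|^2+2\|\xi\|^2=2\|\omega\|^2,\qquad
\omega=t\dot\lambda+\xi\in\cH .
\end{equation}

We now recover the class of $v$ from $\omega$. Fix a cutoff function $\chi_0$ which equals $1$
near $P$ and is supported in the part of $U$ where \eqref{eq:normal} holds. For any
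$\omega\in\cH$, written as in \eqref{eq:ab}, set
\[
w^0_\omega=\bigl(\omega-\delbar(\chi_0\bar b)\bigr)S+\DD''(\chi_0\nu_0),\qquad
\nu_0=\frac{\tau}{2t\lambda}\,\sigma_3\ \text{ near }R,\quad \nu_0=0\ \text{ near }D_w .
\]
This form is $\DD''$-closed. Near $D_w$ it equals $\tau S$, and near $R$ its only nonzero entry
is $2f(\tau/\lambda)\,dz$, at the lower left. This entry is holomorphic at $Z$ and has at most a
simple pole at $D_s$. Hence $w^0_\omega\in L^2$.

\begin{lem}\label{lem:model}
\textup{(i)} If $\omega$ corresponds to $v$ as in \eqref{eq:sf}, then
$\dot\eta+t\dot\varphi-w^0_\omega\in\cG$.

\textup{(ii)} For all $\omega,\omega'\in\cH$, we have
$\Omega(w^0_\omega,w^0_{\omega'})=\int_\Sigma\omega\wedge\omega'$.
\end{lem}
\begin{proof}
(i) Write $\xi_0=\xi-\delbar y$ with $y$ odd. By \eqref{eq:variation} the difference is
$\DD''\zeta$, where $\zeta=(\chi_0\bar b-y)S-\dot g-\chi_0\nu_0$. Since
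$\dot f/f=2\dot\lambda/\lambda$, we have $\dot g=-\nu_0$ near $P$, and there $\bar b-y$ is
holomorphic. Thus $\zeta$ is bounded by (b), and Lemma \ref{lem:cutoff} applies.

(ii) Near $R$ we have $\tr(S\sigma_3)=0$ and $\tr(\sigma_3[\theta,\sigma_3])=0$. So the terms
involving $\nu_0$ contribute nothing to $\tr(w^0_\omega\wedge w^0_{\omega'})$. What remains is
$\int_\Sigma(\omega-\delbar(\chi_0\bar b))\wedge(\omega'-\delbar(\chi_0\bar b'))$, which equals
$\int_\Sigma\omega\wedge\omega'$ by Stokes' theorem.
\end{proof}

\section{Asymptotic decoupling}\label{sec:decouple}

For the rest of the proof $t$ is large and
\[
\delta=e^{-4Lt}.
\]
The threshold for $t$, and the constants implied by $\lesssim$, depend only on the flat surface
$(C,|q|)$, whose metric we use for pointwise norms and for areas. Let $W$ be the complement in
$C$ of $\{r<L/2-2/t\}$ and of a fixed smaller disk about $p$ in each $U_p$, $p\in D_w$. Choose a
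cutoff function $\chi$, compactly supported in $U$, with $\chi=1$ outside $W$ and
$|d\chi|\lesssim t$. Since $\cH$ is finite dimensional, over $W$ we have
\begin{equation}\label{eq:sup}
|\omega|\lesssim\|\omega\|,\qquad\text{and over $W\cap U$,}\qquad |a|+|b|\lesssim\|\omega\| .
\end{equation}

\subsection{The angle between the eigenlines}
Put $N=S^*-S$ and define $u\ge0$ by $|S|^2=2\cosh u$. Writing $S$ as a triangular matrix in a
unitary frame, one finds
\begin{equation}\label{eq:linalg}
|N|^2=2(|S|^2-2),\qquad |[S,S^*]|^2=8\sinh^2u\ge4|N|^2 .
\end{equation}

\begin{prop}\label{prop:angle}
We have $|S|\lesssim1$ on $W$, and $\|\del_hS\|^2_{L^2(W)}+t^2\|N\|^2_{L^2(W)}\lesssim\delta$.
\end{prop}
\begin{proof}
Use a local coordinate $x$ with $\lambda=dx$, and write $\del_hS=S_x\,dx$ and
$\Delta=4\del_x\del_{\bar x}$. Since $S$ is holomorphic, \eqref{eq:hitchin} gives the Bochner
formula
\begin{equation}\label{eq:bochner}
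\tfrac14\Delta|S|^2=|S_x|^2+t^2|[S,S^*]|^2 .
\end{equation}
Now $\del_x|S|^2=\IP{S_x,S}$ and $\IP{S_x,S^*}=\frac12\del_x\tr S^2=0$. The component of $S$
orthogonal to $S^*$ has squared norm $|S|^2-4/|S|^2=2\sinh^2u/\cosh u$. Where $u>0$, the
Cauchy--Schwarz inequality therefore gives $|S_x|^2\ge2\cosh u\,|\del_xu|^2$, and
\eqref{eq:linalg} and \eqref{eq:bochner} yield
\[
\Delta u\ge16t^2\sinh u\ge16t^2u .
\]

Let $I_j,K_j$ be the modified Bessel functions, and define
\[
\phi=K_0(4t\hat r)+\frac{K_1(2Lt)}{I_1(2Lt)}\,I_0(4t\hat r),\qquad \hat r=\min(r,L/2).
\]
This positive function solves $\Delta\phi=16t^2\phi$ in the cones, has zero radial derivative
at $r=L/2$, and is constant outside them. Hence $\Delta\phi\le16t^2\phi$ weakly on $C^\times$,
and $(u-3\phi)_+$ is subharmonic there. Near $R$ we have $\phi=\log(1/r)+O(1)$, whereas
$|S|^2=O(|z|^{-1})$ gives $u\le2\log(1/r)+O(1)$; here $O(\cdot)$ may depend on $t$. So
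$(u-3\phi)_+$ vanishes near $R$. It is bounded near $D_w$, where $S=\pm\sigma_3$. It therefore
extends to a subharmonic function on $C$, and must vanish. Thus $u\le3\phi$.

The asymptotics $K_j(s)\sim\sqrt{\pi/2s}\,e^{-s}$ and $I_0(s)\sim I_1(s)$ as $s\to\infty$ now give
\[
|S|^2-2\lesssim\phi^2\lesssim t^{-1}\delta\qquad\text{where }r\ge L/2-3/t .
\]
Choose $\tilde\chi\ge0$ in $C_c^\infty(C^\times)$, supported in this region and equal to $1$ on
$W$, with $\int|\Delta\tilde\chi|\lesssim t$. Multiply \eqref{eq:bochner} by $\tilde\chi$ and
integrate. The left side becomes $\frac14\int(|S|^2-2)\Delta\tilde\chi\lesssim\delta$, and
\eqref{eq:linalg} finishes the proof.
\end{proof}

\subsection{The difference of the connections}
Let $\Psi=\del_h-\del_{h_\infty}$, a tracefree $(1,0)$-form on $C^\times$. Since
$\del_{h_\infty}S=0$ and $F^\perp_{h_\infty}=0$, equation \eqref{eq:hitchin} gives
\begin{equation}\label{eq:Psi}
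\del_hS=[\Psi,S],\qquad \del_{\bar z}\Psi_z=[\theta_z,\theta_z^*],
\end{equation}
where $\Psi=\Psi_z\,dz$ and $\theta=\theta_z\,dz$. By \eqref{eq:normal},
\begin{equation}\label{eq:Psilocal}
\Psi=\Gamma+\Bigl(\frac{\alpha_1-\alpha_2}{2z}-\frac{f'}{4f}\Bigr)\sigma_3\,dz\ \text{ near }R,
\qquad \Psi=\Gamma\ \text{ near }D_w .
\end{equation}

\begin{prop}\label{prop:periods}
The form $\psi=\tr(S\Psi)$ extends to a holomorphic one-form on $\Sigma$, and
$\|\psi\|\lesssim\delta$. Moreover $\|\Psi\|^2_{L^2(W)}\lesssim\delta$.
\end{prop}
\begin{proof}
By \eqref{eq:Psi}, the quadratic differential $\tr(\varphi\Psi)$ is holomorphic on $C^\times$.
By \eqref{eq:Psilocal} it equals $\tr(\varphi\Gamma)$ near $P$. This is bounded at $Z$, and
$z\tr(\varphi\Gamma)\in L^2$ at $D$, so the poles are at most simple. By (a), $\psi$ is
holomorphic on $\Sigma$.

Write $\Psi=\frac12\psi S+\Psi'$, where $\Psi'$ anticommutes with $S$. By \eqref{eq:Psi},
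$\Psi'=\frac12(\del_hS)S$. For a nonzero local holomorphic section $e$ with $Se=e$, put
$G=\log(|e|_h^2/|e|_{h_\infty}^2)$. This is a well-defined real function on
$\pi^{-1}(C^\times)$, and
\[
\del G=\frac{\IP{\Psi e,e}}{|e|^2}=\frac\psi2+\frac{\IP{\Psi'e,e}}{|e|^2}
=\frac\psi2+\frac{\IP{N\Psi'e,e}}{2|e|^2},
\]
where the last step uses $S\Psi'e=-\Psi'e$. So $|\psi+\bar\psi-2\,dG|\lesssim|N|\,|\del_hS|$
over $W$, and by Proposition \ref{prop:angle} the integral of the right side over $W$ is
$\lesssim t^{-1}\delta$.

Let $y$ be the primitive of $\psi$ on $\pi^{-1}(U)$ which vanishes on $\pi^{-1}(P)$. The form
$\rho=\bar\psi-d(\chi\bar y)$ is closed and supported in $\pi^{-1}(W)$, and
$|\rho|\lesssim t\|\psi\|$ by \eqref{eq:sup}. By Stokes' theorem,
\[
\|\psi\|^2=i\int_\Sigma(\psi+\bar\psi)\wedge\bar\psi
=i\int_\Sigma(\psi+\bar\psi-2\,dG)\wedge\rho\lesssim\delta\|\psi\| .
\]
This bounds $\psi$, and Proposition \ref{prop:angle} bounds $\Psi'$.
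\end{proof}

\section{Asymptotic geometry of \texorpdfstring{$\cM'$}{M'}}\label{sec:geometry}

\begin{thm}\label{thm:main}
Let $(\cE,\varphi)\in\cM'$ be a strongly or weakly parabolic $\SL(2,\C)$-Higgs bundle, and let
$L$ be the length of the shortest saddle connection of $q=-\det\varphi$. There are constants $c$
and $t_0$, depending only on $(C,|q|)$, such that for every $t\ge t_0$ and every tangent vector
$v$ at $(\cE,\varphi)$,
\[
\bigl|\,\|v\|^2_{L^2,t}-\|v\|^2_{\semif,t}\,\bigr|\le c\,e^{-4Lt}\,\|v\|^2_{\semif,t}.
\]
In particular, for fixed $v$ the left side is $O(e^{-\varepsilon t})$ for every $\varepsilon<4L$.
\end{thm}

The last sentence follows because $\|v\|^2_{\semif,t}=O(t^2)$, and it contains
\cite[Theorem 7.2]{FMSW}. When $D_w=\emptyset$, the point $(\cE,t\varphi)$ lies in the same
moduli space. By \eqref{eq:L2} and \eqref{eq:sf}, the two norms above are then the $g_{L^2}$ and
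$g_{\semif}$ norms (those at scale $1$) of the vector $(\dot\eta,t\dot\varphi)$ at that point.
So the theorem contains \cite[Theorem 7.1]{FMSW} as well.

\subsection{Almost harmonic representatives}
Fix $\omega\in\cH$ with $\|\omega\|=1$, written as in \eqref{eq:ab}. By (b), the vector field
$X=a/(t\lambda)$ and the endomorphisms $A=aS=\iota_X\theta$ and $B=bS$ are holomorphic on $U$.
Define
\begin{equation}\label{eq:w}
w_\omega=\omega S+\DD''(\chi\nu),\qquad \nu=-\iota_X\Psi+\bar bN .
\end{equation}
This form is $\DD''$-closed on $C^\times$.

\begin{lem}\label{lem:inner}
The form $w_\omega$ lies in $L^2$, and $w_\omega-w^0_\omega\in\cG$. Outside $W$ we have
$Jw_\omega=w_{J\omega}$.
\end{lem}
\begin{proof}
The two equations \eqref{eq:Psi} give $\del_hA=\tau S-[\theta,\iota_X\Psi]$ and
\begin{equation}\label{eq:dbarX}
[\theta^*,A]=-\delbar(\iota_X\Psi).
\end{equation}
Their sum is $\DD'A=\tau S-\DD''(\iota_X\Psi)$. Also $\DD''B^*=\xi S+\DD''(\bar bN)$. Hence
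\[
w_\omega=\DD'A+\DD''B^*\qquad\text{outside }W .
\]
Replacing $\omega$ by $J\omega=db-d\bar a$ replaces $(A,B)$ by $(B,-A)$, so the last assertion
follows from \eqref{eq:J}.

At $p\in D$, the endomorphism $A$ is nilpotent and preserves the flag, so $|A|=O(|z|^\epsilon)$
for some $\epsilon>0$. Thus $\del_kA$ and $[\theta^*,A]$ are $O(|z|^{\epsilon-1})$, and
$[\Gamma,A]\in L^2$. This shows that $\DD'A\in L^2$, and in the same way
$\DD''B^*=-J\DD'B\in L^2$. At $Z$ both terms are smooth. So $w_\omega\in L^2$.

Finally, $w_\omega-w^0_\omega=\DD''\zeta$, where $\zeta=\chi\nu+\chi_0\bar bS-\chi_0\nu_0$. Near
$P$ this is $\zeta=B^*-(\iota_X\Psi+\nu_0)$, and $B^*$ is bounded. Near $D_w$ we have
$\iota_X\Psi+\nu_0=\iota_X\Gamma$. Near $R$, identify $X$ with its coefficient. Then
$\tau=d(tX\sqrt f)$ gives $\tau/(t\lambda)=X'+Xf'/2f$, so by \eqref{eq:Psilocal},
\[
\iota_X\Psi+\nu_0=\iota_X\Gamma+\Bigl(\frac{X'}2+\frac{(\alpha_1-\alpha_2)X}{2z}\Bigr)\sigma_3 .
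\]
At $Z$ this is bounded, and at $D$ we have $X=O(|z|)$ and $\Gamma\in L^2$. In every case
Lemma \ref{lem:cutoff} applies.
\end{proof}

Call an $\mathfrak{sl}(E)$-valued one-form $y$ \emph{small} if
\[
\|y\|^2_{L^2(W)}+\|\tr(Sy)\|_{L^1(W)}\lesssim\delta .
\]
Since $\|N\|^2_{L^2(W)}\lesssim\delta$, we may replace $S$ by $S^*$ in this definition. It
follows that $Jy$ is small if $y$ is, and that
\begin{equation}\label{eq:pair}
|\IP{\omega S+y',y}_{L^2(W)}|\lesssim\delta\qquad\text{if $y$ and $y'$ are small.}
\end{equation}

\begin{lem}\label{lem:outer}
The forms $\omega N$ and $w_\omega-\omega S$ are small.
\end{lem}
\begin{proof}
The first claim follows from Proposition \ref{prop:angle}, because
$\tr(SN)=|S|^2-2=\frac12|N|^2$. For the second, note that $|X|\lesssim t^{-1}$ on $W\cap U$. By
\eqref{eq:dbarX}, $\delbar\nu=[\theta^*,A]+\xi N+\bar b(\del_hS)^*$, and
$[\theta^*,A]=t\bar\lambda a[N,S]$. Hence, on $W$,
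\[
|\DD''(\chi\nu)|\lesssim t|\nu|+|\delbar\nu|\lesssim|\Psi|+t|N|+|\del_hS| .
\]
Next, $\tr(S\,\DD''(\chi\nu))=\delbar\bigl(\chi\tr(S\nu)\bigr)$, where
$\tr(S\nu)=-\iota_X\psi+\frac12\bar b|N|^2$ and $\iota_X\psi$ is holomorphic. Hence, on $W$,
\[
|\tr(S\,\DD''(\chi\nu))|\lesssim\|\psi\|+t|N|^2+|N|\,|\del_hS| .
\]
Now apply Propositions \ref{prop:angle} and \ref{prop:periods}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\omega$ correspond to $v$ as in \eqref{eq:sf}. We may assume that $\|\omega\|=1$. (If
$\omega=0$, both norms vanish by Lemma \ref{lem:model}(i).) We must show that the form $H$ in
\eqref{eq:L2} satisfies $|\|H\|^2-1|\lesssim\delta$. Put
\[
w=w_\omega,\qquad w'=-Jw_{J\omega}.
\]
By Lemmas \ref{lem:model}(i) and \ref{lem:inner}, $H$ is the point of $\cG^\perp$ nearest to
$w$. By \eqref{eq:closed}, $w'\in\cG^\perp$. Therefore
\begin{equation}\label{eq:hypercircle}
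0\le\|w\|^2-\|H\|^2=\|w-H\|^2\le\|w-w'\|^2 .
\end{equation}
By \eqref{eq:closed} and Lemmas \ref{lem:inner} and \ref{lem:model}(ii), we also have the exact
identity
\begin{equation}\label{eq:exact}
\IP{w,w'}=-i\,\Omega(w_\omega,w_{J\omega})=-i\,\Omega(w^0_\omega,w^0_{J\omega})
=-i\int_\Sigma\omega\wedge J\omega=1 .
\end{equation}

The difference $w-w'$ vanishes outside $W$, by Lemma \ref{lem:inner}. Since
$J((J\omega)S)=-\omega S^*$,
\[
w-w'=(w_\omega-\omega S)-\omega N+J\bigl(w_{J\omega}-(J\omega)S\bigr),
\]
and this is small by Lemma \ref{lem:outer}. Thus the right side of \eqref{eq:hypercircle} is
$\lesssim\delta$, while \eqref{eq:exact} and \eqref{eq:pair} give
\[
\bigl|\|w\|^2-1\bigr|=|\IP{w,w-w'}|\lesssim\delta .
\]
Together these show that $|\|H\|^2-1|\lesssim\delta=e^{-4Lt}$. \qed

\begin{rem}
A saddle connection of length $L$ lifts to a cycle on $\Sigma$ with period of modulus $2L$, and
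the corresponding correction in \cite{GMN} has size $K_0(4Lt)$. Thus $4L$ is the predicted
exponent. One caveat is that our $L$ also counts saddle connections which loop around a double
pole. The conjecture as formulated in \cite{FMSW} excludes such loops, and when one of them is
shortest it may predict a faster rate than we obtain.
\end{rem}

\section{The four-punctured sphere}\label{sec:four}

Let $C=\mathbb{CP}^1$, $|D|=4$ and $D_w=\emptyset$. The Hitchin base is a line spanned by a
differential $q_1=\lambda_1^2$, and $\cM'$ is the set where $q\ne0$. Let $T$ be the fiber over
$q_1$, which is an elliptic curve. The map $(\zeta,(\cE,\varphi))\mapsto(\cE,\zeta\varphi)$ is a
holomorphic double cover $\C^\times\times T\to\cM'$. Since $h_\infty$ does not depend on
$\zeta$, the first factor is horizontal. By \eqref{eq:sf}, $g_{\semif}$ pulls back to the product
of $2\|\lambda_1\|^2|d\zeta|^2$ with a flat metric on $T$. The deck transformation exchanges the
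eigenlines, so it acts by $-1$ on both factors. Thus $g_{\semif}$ is the flat ALG model with cone
angle $\pi$. The shortest saddle connection of $q=\zeta^2q_1$ has length $L(q)=|\zeta|L(q_1)$.

\begin{cor}
For every $j\ge0$, $|\nabla^j(g_{L^2}-g_{\semif})|\le c_j\,e^{-4L(q)}$ for $|\zeta|$ large, where
the norm and $\nabla$ are those of $g_{\semif}$. In particular, for generic weights, when
$g_{L^2}$ is complete \cite{Ko}, the moduli space is an ALG gravitational instanton.
\end{cor}
\begin{proof}
The flat metric $|q|$ depends only on $|\zeta|$, so the case $j=0$ is Theorem \ref{thm:main}
with $t=|\zeta|$. Now lift to a unit ball, with flat holomorphic coordinates, in the universal
cover. There $g=g_{L^2}$ is a Ricci-flat K\"ahler metric which is uniformly equivalent to the
Euclidean one. All derivatives of such a metric are uniformly bounded on a smaller ball, by the
stationary case of the interior estimates in \cite{SW}. The equation $\mathrm{Ric}=0$ reads
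\[
g^{i\bar m}\del_i\del_{\bar m}g_{k\bar l}
=g^{i\bar m}g^{p\bar n}\,\del_ig_{k\bar n}\,\del_{\bar m}g_{p\bar l},
\]
and may thus be viewed as a homogeneous linear elliptic system for $g-g_{\semif}$ with uniformly
smooth coefficients. Interior Schauder estimates bound every derivative of $g-g_{\semif}$ by its
supremum.
\end{proof}

This is the exponent found in \cite[\S8]{FMSW}. That paper also identifies the leading term as a
multiple of a Bessel function, a refinement which we do not address.

\end{document}
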